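# From Newton's Equation to Arbitrary Motion: Why Every Smooth History Is a Bohmian History

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what remains of the laws of Bohmian mechanics (BM) once the wave function is eliminated. Eliminating the action from Hamilton-Jacobi theory leaves Newton's equation. We prove that in BM no equation is left. For a fixed $N$-particle Hamiltonian, with or without Coulomb forces, every smooth curve that avoids the singularities of the potential is an exact Bohmian trajectory, over the whole time axis. Moreover, the wave functions that guide any one such curve are dense among all states. The result extends to bosons, to fermions, and to any finite family of non-crossing curves. It turns the dynamical irreducibility defended by Amblard and Drezet into a theorem, and it refutes their premise that a trajectory generally singles out its wave function. We conclude by examining the Humean claim that the wave function supervenes on the history of the particles.

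## 1 Introduction

Bohmian mechanics (BM) describes $N$ particles by a configuration $Q(t)\in\mathbb R^d$, with $d=3N$, and a wave function $\psi(x,t)$. We consider spinless particles, set $\hbar=1$, and rescale the coordinates so that all masses equal one. The two laws of the theory are then

$$i\partial_t\psi=H\psi,\qquad H=-\tfrac12\Delta+V, \tag{1}$$

$$\dot Q(t)=\operatorname{Im}\frac{\nabla\psi}{\psi}(Q(t),t). \tag{2}$$

Classical mechanics can be given the same architecture. In Hamilton-Jacobi theory a field $S$ on configuration space obeys its own equation and fixes the velocities:

$$\partial_tS+\tfrac12|\nabla S|^2+V=0,\qquad \dot Q(t)=\nabla S(Q(t),t). \tag{3}$$

The field $S$ can be eliminated. Taking the gradient of the first equation gives $\ddot Q=-\nabla V(Q)$. Thus, although (3) has an infinite-dimensional family of solutions $S$, all their trajectories lie in a single $6N$-parameter family.

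We ask the corresponding question for BM. With $V$ fixed, which curves solve (2) for some normalized solution of (1)? And how much does such a curve reveal about that solution? We shall show that all smooth curves occur, and that the wave functions producing any one of them come arbitrarily close to every quantum state.

Section 2 reviews the earlier answers. Section 3 states our theorems, and Section 4 proves them, using wave packet estimates derived in Appendix A. Section 5 draws the consequences for the status of the wave function and addresses two objections. Section 6 concludes.

## 2 The Question of What a Trajectory Reveals about the Wave Function

Holland [1] observed that, in BM, the potential and the initial position and velocity do not fix the motion. Callender [2] examined whether this difference from classical mechanics obliges us to count the wave function as part of the ontology. Amblard and Drezet [3] argue that it supports doing so. Their argument has two premises, which we paraphrase:

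- **(P-1)** One classical trajectory is compatible with many action functions, whereas one Bohmian trajectory is generally compatible with only one wave function, up to a phase.
- **(P-2)** The action can be dispensed with in favor of positions and momenta, whereas the wave function is irreducible.

They state explicitly that they have no impossibility proof for (P-2). They also argue, in some tension with (P-1), that the wave function cannot be reconstructed from one trajectory, because the natural reconstruction formulas involve derivatives transverse to it.

This last point bears on the Humean reading of BM [2, 4, 5], according to which the universal wave function summarizes the history of the particles. Belot [6] noted that different real eigenfunctions all leave a particle at rest. Chen [7] discusses the more general worry that one curve seems to carry less information than a function on configuration space. However, the first observation concerns special states, and the second is a counting argument. Neither identifies the possible trajectories, or the states compatible with a given one. Barandes [8] has recently proposed to regard the wave function as the latent variable of a hidden Markov model, which raises the further question of how large such a variable must be.

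Formulations without an explicit wave function do exist. They use a continuum of trajectories [9, 10], or approximate this continuum by finitely many interacting ones [11].

The closest mathematical precedent known to us is due to Enciso and Peralta-Salas [12]. They consider a solution of the free Schrödinger equation on a bounded spacetime region whose time slices have connected complements. They show that it can be approximated, on a smaller region, by a global solution with Schwartz data, and they use this to realize prescribed histories of quantum vortices up to deformation. Their theorem is approximate, concerns bounded times, and does not place the global solution near a chosen state. Our question requires exact guidance, for all times and with interactions, by a state that is prescribed in advance up to a small error. To our knowledge no such result was available.

## 3 The Universality of Bohmian Motion

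### 3.1 Hamiltonians and Wave Functions

We consider potentials of the form

$$V(x)=W(x)+\sum_j\frac{c_j}{|Y_j(x)|}. \tag{4}$$

Here $W$ is real, smooth, and bounded together with each of its derivatives. The sum is finite and may be empty, the $c_j$ are real, and each $Y_j$ is an affine map from $\mathbb R^d$ onto $\mathbb R^3$. This covers free particles, as well as atoms and molecules with arbitrary masses and charges. By Kato's theorem [13], $H$ is self-adjoint on the domain of the Laplacian. We write

$$U(t)=e^{-itH},\qquad \Sigma=\bigcup_jY_j^{-1}(0),\qquad \Omega=\mathbb R^d\setminus\Sigma .$$

For $\rho\ge0$, let $\mathcal H_\rho$ be the space of vectors with finite norm

$$\|\varphi\|_\rho=\|(1+|H|)^{\rho/2}\varphi\|_{L^2}.$$

Thus $\rho=0$ gives the Hilbert space norm and $\rho=1$ the energy norm. All these norms are preserved by $U(t)$. The intersection $\mathcal H_\infty$ of the spaces is dense in each of them, and is the class used in the standard existence theory of BM [14].

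By interior elliptic regularity, every derivative of $\varphi$ is bounded on any compact subset of $\Omega$ by a constant times some $\|\varphi\|_\rho$. In particular, vectors of $\mathcal H_\infty$ evolve into smooth functions on $\Omega\times\mathbb R$.

We say that $\psi\in L^2$ *guides* a curve $Q$ on an interval $I$ if $\psi(x,t)=(U(t)\psi)(x)$ is smooth on $\Omega\times\mathbb R$ and, for every $t\in I$, we have $\psi(Q(t),t)\ne0$ and (2) holds. The velocity field is then smooth near the curve, so $Q$ is the unique solution of (2) through any of its points.

### 3.2 Every Curve, Near Every State

**Theorem 1.** *Let $Q:\mathbb R\to\Omega$ be any smooth curve. Let $0\le\rho<\frac{3N}2-1$, let $\varphi\in\mathcal H_\rho$ be normalized in $L^2$, let $\varepsilon_0>0$, and let $D:\mathbb R\to(0,\infty)$ be continuous. There is a normalized $\psi\in\mathcal H_\rho$ such that:*

*(i) $\|\psi-\varphi\|_\rho<\varepsilon_0$;*

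*(ii) $\psi$ guides $Q$ on $\mathbb R$;*

*(iii) $|\psi(Q(t),t)|^2\ge D(t)$ for all $t\in\mathbb R$.*

*If (ii) and (iii) are required only on a compact interval, $\psi$ can be chosen in $\mathcal H_\infty$.*

No analyticity or growth condition is imposed on $Q$, and the potential is not adjusted to it. The value $\rho=0$ is allowed for every $N$. For $N\ge2$ one may take $\rho=1$, so that the mean energy also changes arbitrarily little.

For example, the electron in the ground state of hydrogen is at rest. Yet for any smooth itinerary that avoids the nucleus, there is a state arbitrarily close to the ground state in which a suitably placed electron follows that itinerary forever.

**Theorem 2.** *Theorem 1 remains true in the following two forms.*

*(a) Finitely many smooth curves in $\Omega$ are given, no two of which coincide at the same time, and a single $\psi$ satisfies (ii) and (iii) for all of them.*

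*(b) $V$ and $\Sigma$ are invariant under permutations of the particles, no two particles meet along $Q$, $\varphi$ is symmetric or antisymmetric, and $\psi$ has the same symmetry.*

The hypothesis in (a) is necessary, since distinct trajectories of one wave function cannot cross.

Some restriction on $\rho$ is necessary too. For $\rho>\frac{3N}2+1$, elliptic regularity, interpolation and Sobolev embedding show that $\mathcal H_\rho$ embeds continuously in $C^1_{\rm loc}(\Omega)$. If $\varphi(Q(0))\neq0$, all nearby states then assign nearly the same initial velocity, and Theorem 1 fails. The threshold $\frac{3N}2-1$ can therefore be raised by at most $2$, whatever the number of particles.

## 4 From Wave Packets to Exact Guidance

We add to $\varphi$ a stream of fast, narrow packets, each of which focuses on the curve at one instant and then leaves. In dimension $d\ge3$, such a stream can dominate $\varphi$ on the curve while having a very small norm. It acts as a carrier wave. We then adjust higher-frequency sidebands until the velocity is exactly right.

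Two familiar ideas enter. The focusing of fast waves arriving from afar is the mechanism of dispersive blow-up [15]. The encoding of a real function by its positive frequencies is Gabor's analytic signal [16].

By density we may assume that $\varphi\in\mathcal H_\infty$. We write $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$ and $(1,\nabla)u=(u,\nabla u)$. The standard basis of $\mathbb C^{1+d}$ is $\mathbf e_0,\dots,\mathbf e_d$.

### 4.1 Packets That Miss the Singularities

Call a pair $(\eta,s)\in\mathbb R^d\times\mathbb R$ *admissible* if $\eta\ne0$ and, for every $j$, the vectors $Y_j(Q(s))$ and $Y_j'\eta$ are linearly independent. Here $Y_j'$ is the linear part of $Y_j$. When further curves $\tilde Q$ are given, as in Theorem 2, we also require $\tilde Q(s)-Q(s)$ and $\eta$ to be linearly independent for each of them.

Admissibility is an open condition. For fixed $s$, it excludes only finitely many proper subspaces of vectors $\eta$. Hence each $s_0$ has a neighborhood on which all $\eta$ in some ball about a unit vector are admissible.

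The functions $1,\eta_1,\dots,\eta_d$ are linearly independent on every nonempty open subset of the unit sphere. We can therefore find smooth functions $g^0,\dots,g^d$, compactly supported in that ball, such that

$$2\pi\int_{|\eta|=1}g^l\,(1,i\eta)\,dS(\eta)=\mathbf e_l. \tag{5}$$

A locally finite partition of unity in $s$ then gives smooth functions $g^l(\eta,s)$ satisfying (5) for all $s$. Over any compact interval of $s$, their supports are compact sets of admissible pairs.

Choose also a smooth $b(y,s)$ with $b(0,s)=1$, supported in $|y|\le\min\{1,\frac12\operatorname{dist}(Q(s),\Sigma)\}$. For $k\ge1$ define

$$P^l_{s,k}(x)=b(x-Q(s),s)\int g^l(\eta,s)\,e^{ik\eta\cdot(x-Q(s))}\,d\eta .$$

These packets belong to $C_c^\infty(\Omega)\subset\mathcal H_\infty$. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $|t|,|s|\le T$ and $\tau=k^2(t-s)$. In the bounds below, $M$, $m$ and the orders of differentiation are arbitrary nonnegative integers. The constants may depend on them and on $T$, but not on $k$.*

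*(a) There is a smooth function $K^l$ on $\mathbb R\times\mathbb R\times[0,1]$ such that*

$$(1,k^{-1}\nabla)\big[U(t-s)P^l_{s,k}\big](Q(t))=K^l(t,\tau,1/k),$$

$$\int e^{i\tau/2}K^l(t,\tau,0)\,d\tau=\mathbf e_l,$$

*and $|\partial^\alpha K^l(t,\tau,\varepsilon)|\le C\langle\tau\rangle^{-M}$ whenever $|t|,|t-\varepsilon^2\tau|\le T$.*

*(b) If $k'\ge1$ and $1/9\le k'/k\le9$, then*

$$\big|\big\langle H^mP^l_{t,k'},\,U(t-s)H^mP^l_{s,k}\big\rangle\big|\le Ck^{4m-d}\langle\tau\rangle^{-2}.$$

*(c) If $|t-s|\ge1$ and $x$ lies in a fixed compact subset of $\Omega$, then $[U(t-s)P^l_{s,k}](x)$ and its $(x,t)$-derivatives are $O(k^{-M})$.*

*(d) For each further curve $\tilde Q$, the function $(1,\nabla)[U(t-s)P^l_{s,k}](\tilde Q(t))$ and its $t$-derivatives are $O(k^{-M})$.*

### 4.2 A Carrier of Growing Frequency

The constants of Lemma 1 can grow arbitrarily fast with $T$. To treat all times at once, we let the frequency grow faster.

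List these constants, using a compact exhaustion of $\Omega$ in part (c). Add to the list the suprema on $[-T,T]$ of all $t$-derivatives, including order zero, of $Q(t)$ and of $(1,\nabla)\varphi(Q(t),t)$. We obtain countably many functions $C_n(T)$, which we may take nondecreasing. Put

$$\Lambda(T)=1+\max_{|t|\le T}D(t)+\sum_{n\le T}C_n(T).$$

Each $C_n$ is bounded by a constant multiple of $\Lambda$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\sum_{n\in\mathbb Z}\chi(t-n)=1$. For a large parameter $L_*$, define $L$ by

$$\frac1{L(t)}=\sum_{n\in\mathbb Z}\frac{\chi(t-n)}{L_*+|n|+1+\Lambda(|n|+2)}.$$

Every derivative of $1/L$ is bounded independently of $L_*$. Consequently

$$L(t)\ge L_*+|t|+\Lambda(|t|+1),\qquad |L^{(j)}|\le C_jL^{j+1}. \tag{6}$$

In particular, the constants of Lemma 1 are at most $C(L(t)+L(s))$, and at most $CL(t)$ if $|t-s|\le1$. Since $1/L$ is Lipschitz, we also have, for large $L_*$,

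$$|t-s|\le e^{-L(t)}\ \Longrightarrow\ |L(s)-L(t)|\le CL(t)^2|t-s|\le1. \tag{7}$$

From now on constants are independent of $L_*$ unless we say otherwise. Let

$$a=\tfrac12\min\{1,\ \tfrac d2-1-\rho\}>0,\qquad \delta=e^{-aL_*/2},$$

and, for $\mu\ge1$,

$$A(t)=e^{aL(t)},\qquad k_\mu(t)=\sqrt\mu\,e^{L(t)},\qquad \theta(t)=\tfrac12\int_0^te^{2L(s)}ds .$$

Our streams of packets are

$$u^l_\mu=\int_{\mathbb R}A(s)\,k_\mu(s)^2\,e^{-i\mu\theta(s)}\,U(-s)P^l_{s,k_\mu(s)}\,ds. \tag{8}$$

The integral is defined as the sum of the pieces $u_n$ obtained by inserting the factor $\chi(L(s)-n)$. Only $n>L_*-1$ contribute, and by (6) the $n$-th piece involves only $|s|\le n+1$.

**Lemma 2.** *The sum converges in $\mathcal H_\rho$, and $\|u^l_\mu\|_\rho\le C\delta$ for all $\mu\ge1$. The function $U(t)u^l_\mu$ is smooth on $\Omega\times\mathbb R$. On compact subsets, each of its derivatives is bounded by a polynomial in $\mu$, whose coefficients may depend on $L_*$.*

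*Proof.* In the $n$-th piece, $k_\mu(s)$ is within a factor $e$ of $k=\sqrt\mu\,e^n$, and the constant in Lemma 1(b) is $O(n)$. Hence

$$\|H^mu_n\|^2\le Cn\,e^{2an}k^{4+4m-d}\iint_{|s|,|t|\le n+1}\frac{ds\,dt}{\langle k^2(t-s)\rangle^{2}}\le Cn^2e^{2an}k^{4m+2-d}.$$

Interpolating between $m=0$ and an integer $m>\rho/2$ gives

$$\|u_n\|_\rho\le Cn\,e^{an}k^{\rho+1-d/2}\le Cn\,e^{-an},$$

because $\rho+1-d/2\le-2a$. Summing over $n$ proves the first claim.

Now let $|t|\le T$ and let $x$ range over a compact subset of $\Omega$. The times $|s|\le T+1$ contribute a vector of $\mathcal H_\infty$ whose norms are polynomially bounded in $\mu$. For the other times, Lemma 1(c) bounds the evolved integrand and each of its derivatives by $CL(s)e^{-2L(s)}$. This is integrable by (6), which proves the remaining claims. ∎

### 4.3 The Wave Function Along the Curve

Define the normalized trace

$$\mathcal T\psi(t)=A^{-1}e^{i\theta}\Big(\psi,\ e^{-L}\big(\nabla\psi-i\dot Q\psi\big)\Big)(Q(t),t)=:(\mathcal T_0\psi,\mathcal T'\psi).$$

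If $\mathcal T_0\psi\neq0$, the guiding equation (2) is equivalent to

$$\operatorname{Im}\big(\overline{\mathcal T_0\psi}\;\mathcal T'\psi\big)=0. \tag{9}$$

We measure traces by their Fourier transforms in the variable $\theta$. For $\sigma\ge0$, let $\mathcal W_\sigma$ be the Banach space of functions

$$F(t)=\int\hat F(\nu)e^{-i\nu\theta(t)}d\nu,\qquad |F|_\sigma=\int(1+|\nu|)^\sigma|\hat F(\nu)|\,d\nu<\infty .$$

For vector functions we add the norms of the components. Complex conjugation preserves the norms, and

$$\sup|F|\le|F|_0,\qquad |FG|_0\le|F|_0|G|_0,\qquad |e^{-i\nu\theta}F|_\sigma\le(1+|\nu|)^\sigma|F|_\sigma. \tag{10}$$

The inequality $(1+|\nu+\nu'|)^\sigma\le2(1+|\nu'|)^\sigma+C_\sigma(1+|\nu|)^\sigma$ also gives

$$|FG|_\sigma\le2|F|_0|G|_\sigma+C_\sigma|F|_\sigma|G|_0. \tag{11}$$

The carrier is $u^0_1$. The sidebands are $w^l_\nu=(1+\nu)^{-1/2}u^l_{1+\nu}$, for $\nu\ge0$ and $1\le l\le d$.

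**Lemma 3.** *We have $\mathcal Tu^0_1=\mathbf e_0+R^0$ and $\mathcal Tw^l_\nu=e^{-i\nu\theta}\mathbf e_l+R^l_\nu$, where for every $\sigma\ge0$*

$$|\mathcal T\varphi|_\sigma+|R^0|_\sigma\le C_\sigma\delta,\qquad |R^l_\nu|_\sigma\le C_\sigma\delta\,(1+\nu)^{\sigma-1/2}.$$

*Proof.* Write $F=O_*(G)$ if $|\partial_t^jF|\le C_jL(t)^{C_j}G$ for all $j\ge0$, with constants independent of $t$, $\tau$, $\mu$ and $L_*$. Choose $\chi_0\in C_c^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$. We evolve (8) to time $t$, evaluate it at $Q(t)$, and split the integral using the cutoff $\chi_0(k_\mu(t)(t-s))$.

*Nearby times.* Put $\varepsilon=1/k_\mu(t)$, $s=t-\varepsilon^2\tau$, and

$$J(t,\tau)=e^{L(s)-L(t)},\qquad \Theta=\mu\big(\theta(t)-\theta(s)\big)=\tfrac12\int_0^\tau J(t,\tau')^2d\tau'.$$

These times contribute to $A^{-1}e^{i\mu\theta}(1,\varepsilon\nabla)u^l_\mu(Q(t),t)$ the amount

$$\int\chi_0(\varepsilon\tau)\,J^{2+a}e^{i\Theta}\operatorname{diag}(1,J,\dots,J)\,K^l(t,J^2\tau,\varepsilon/J)\,d\tau .$$

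For $|\tau|\le1/\varepsilon$, equations (6) and (7) give $|\log J|\le1$ and

$$\log J=-\varepsilon^2\tau\int_0^1L'(t-\vartheta\varepsilon^2\tau)\,d\vartheta=O_*(\varepsilon).$$

Thus $J-1=O_*(\varepsilon)$ and $\Theta-\tau/2=O_*(\varepsilon|\tau|)$ on that range. We also have $\varepsilon=O_*(\varepsilon)$, and $\chi_0(\varepsilon\tau)-1=O_*(\varepsilon|\tau|)$ for all $\tau$.

By the mean value theorem and the rapid decay in Lemma 1(a), the integrand therefore equals

$$e^{i\tau/2}K^l(t,\tau,0)+O_*(\varepsilon\langle\tau\rangle^{-2}).$$

Its integral is $\mathbf e_l+O_*(\mu^{-1/2}e^{-L})$.

*Distant times.* Here $|t-s|\ge1/(2k_\mu(t))$. This implies $|t-s|\ge1/(6k_\mu(s))$, because if $|t-s|\le1/k_\mu(s)$, then (7) gives $k_\mu(t)\le e\,k_\mu(s)$. Hence the argument $k_\mu(s)^2(t-s)$ of $K^l$ has modulus at least $k_\mu(s)/6$.

At fixed $s$, differentiating in $t$ costs only powers of $k_\mu(s)$ and $L(t)$. Taking $M$ large in Lemma 1(a), we bound each derivative of the integrand by

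$$CL(t)^CL(s)\,k_\mu(s)^{-2}\le CL(t)^C\mu^{-1}e^{-|s|}. \tag{12}$$

So the distant times contribute $O_*(\mu^{-1})$ to $(1,\nabla)u^l_\mu(Q(t),t)$.

*Collecting terms.* By the choice of $\Lambda$, both $\dot Q$ and $(1,\nabla)\varphi(Q(t),t)$ are $O_*(1)$. With $\mu=1+\nu$ we obtain

$$\begin{aligned}
\mathcal T\varphi&=e^{i\theta}O_*(e^{-aL}),\\
R^0&=O_*(e^{-L})+e^{i\theta}O_*(e^{-aL}),\\
R^l_\nu&=\mu^{-1/2}e^{-i\nu\theta}O_*(e^{-L})+\mu^{-1}e^{i\theta}O_*(e^{-aL}).
\end{aligned}$$

By (10), it remains to show that $F=O_*(e^{-aL})$ implies $|F|_\sigma\le C_\sigma\delta$.

Regard $F_n=\chi(L-n)F$ as a function of $\theta_n=e^{-2n}\theta$. Since $d/d\theta_n=2e^{2(n-L)}d/dt$, its support has measure $O(n)$, and each of its derivatives is $O(n^Ce^{-an})$. By Cauchy-Schwarz and Plancherel, the weighted $L^1$ norm of its Fourier transform in $\theta_n$ is $O(n^Ce^{-an})$. Passing from $\theta_n$ to $\theta$ shrinks all frequencies, so $|F_n|_\sigma$ obeys the same bound. Summing over $n>L_*-1$ completes the proof. ∎

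The pieces in these two proofs depend continuously on $\nu$, and their sums converge locally uniformly in $\nu$. Hence $w^l_\nu$ and $R^l_\nu$ are continuous in $\nu$, with values in $\mathcal H_\rho$ and $\mathcal W_\sigma$ respectively. The integrals below are Bochner integrals in these spaces.

### 4.4 Solving the Guiding Equation

For an $\mathbb R^d$-valued function $f\in\mathcal W_0$, put

$$f_+=2\int_0^\infty\hat f(\nu)e^{-i\nu\theta}d\nu .$$

Since $f$ is real, $\operatorname{Re}f_+=f$ and $|f_+|_\sigma=|f|_\sigma$. Define

$$\psi_f=\varphi+u^0_1+2i\sum_{l=1}^d\int_0^\infty\hat f_l(\nu)\,w^l_\nu\,d\nu, \tag{13}$$

$$X(f)=(X_0,X')=\mathcal T\varphi+R^0+2i\sum_{l=1}^d\int_0^\infty\hat f_l(\nu)\,R^l_\nu\,d\nu .$$

If $f$ belongs to every $\mathcal W_\sigma$, Lemma 2 shows that $U(t)\psi_f$ is smooth on $\Omega\times\mathbb R$ and may be differentiated under the integral. Lemma 3 then gives

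$$\mathcal T\psi_f=(1+X_0,\ if_++X').$$

As $\operatorname{Im}(if_+)=f$, equation (9) becomes

$$f=\mathcal N(f):=-\operatorname{Im}X'-\operatorname{Im}\big[\overline{X_0}\,(if_++X')\big]. \tag{14}$$

*Existence.* For real $f,\tilde f$ in the closed unit ball of $\mathcal W_0$, Lemma 3 gives

$$|X(f)|_0\le C\delta,\qquad |X(f)-X(\tilde f)|_0\le C\delta\,|f-\tilde f|_0 .$$

By (10), the same two bounds hold for $\mathcal N$, with a larger constant. Take $L_*$ so large that $\mathcal N$ is a contraction of this ball and $|X(f)|_0\le\frac14$ on it. The iterates $f^{(n)}=\mathcal N^n(0)$ then converge in $\mathcal W_0$ to a solution $f$ of (14).

*Smoothness.* For $\sigma\ge\frac12$, Lemma 3 gives $|X(f^{(n)})|_\sigma\le C_\sigma(1+|f^{(n)}|_{\sigma-1/2})$. Together with (11) and $|X_0|_0\le\frac14$, this yields

$$|f^{(n+1)}|_\sigma\le\tfrac12|f^{(n)}|_\sigma+C_\sigma\big(1+|f^{(n)}|_{\sigma-1/2}\big).$$

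By induction over $\sigma=\frac12,1,\frac32,\dots$, the iterates are bounded in every $\mathcal W_\sigma$. Fatou's lemma shows that $f$ belongs to all these spaces. This step requires no further increase of $L_*$.

*Conclusion.* The state $\psi_f$ thus has a smooth evolution and satisfies (9). Moreover

$$|\psi_f(Q(t),t)|=A\,|1+X_0|\ge\tfrac34e^{aL(t)},\qquad \|\psi_f-\varphi\|_\rho\le C\delta .$$

Hence $\psi_f$ guides $Q$ on $\mathbb R$, and so does $\psi=\psi_f/\|\psi_f\|$. As $L_*\to\infty$ we have $\delta\to0$, which gives (i). For large $L_*$ we also have $\|\psi_f\|\le2$ and $e^{2aL}\ge8L\ge8D$, which gives (iii).

*Compact intervals.* Given a compact interval $I$, take $\zeta_1\in C_c^\infty(\mathbb R)$ equal to one on $I$. Take $\zeta_2\in C_c^\infty(\mathbb R)$, with values in $[0,1]$, equal to one within distance one of $\operatorname{supp}\zeta_1$. Insert $\zeta_2(s)$ in (8). Lemma 2 still holds, and now $u^l_\mu\in\mathcal H_\infty$, with every norm polynomially bounded in $\mu$.

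For $t\in\operatorname{supp}\zeta_1$, the contribution of nearby times is unchanged, and (12) still holds. So the bounds of Lemma 3 hold for $\zeta_1R^0$ and $\zeta_1R^l_\nu$. Solve (14) with $\zeta_1X$ in place of $X$. The resulting $\psi_f$ guides $Q$ on $I$, with the same lower bound there. It lies in $\mathcal H_\infty$, because $|\hat f|$ has finite moments of all orders. This proves Theorem 1. ∎

### 4.5 Several Curves and Identical Particles

For Theorem 2(a), construct packets for each curve, treating the other curves as the $\tilde Q$ of Section 4.1. Use one function $L$ that dominates all the constants. By Lemma 1(d), the stream attached to one curve satisfies the bound (12) along every other curve, now for all $s$. Its trace there therefore obeys the remainder bounds of Lemma 3.

In (13), add a carrier and a family of sidebands for each curve. We obtain one equation (14) per curve, with the cross terms included in $X$. All the estimates of Section 4.4 hold for this finite system, which proves (a).

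For (b), spectral cutoffs preserve the symmetry of $\varphi$, so we may again assume $\varphi\in\mathcal H_\infty$. The permuted curves $\pi Q$ never coincide at equal times. Construct packets for $Q$, taking the $\pi Q$ with $\pi\ne\mathrm{id}$ as the further curves. Replace each stream $u(x)$ by $\sum_\pi u(\pi x)$ for bosons, or by $\sum_\pi\operatorname{sgn}(\pi)u(\pi x)$ for fermions.

This increases norms by at most a factor $N!$. Along $Q$, the terms with $\pi\neq\mathrm{id}$ involve only $u$ and $\nabla u$ on $\pi Q$, so they are remainders as in (a). Section 4.4 now gives a state with the required symmetry. ∎

## 5 From Universality to the Status of the Wave Function

### 5.1 The Two Premises Revisited

Theorem 1 shows that the eternal Bohmian trajectories, in the sense of Section 3.1, are exactly the smooth curves in $\Omega$. Any condition on the positions that holds for all of them therefore holds for every smooth curve. This applies to differential equations of any order, to equations with memory, and to inequalities. Finitely many auxiliary variables do not help either.

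**Corollary 1.** *Let $\dot z=F(z,t)$, $Q=G(z,t)$ be a model with $z\in\mathbb R^n$ and with $F,G$ locally Lipschitz. Let $I$ be a compact interval of positive length. Arbitrarily near every normalized state in $L^2$, there is a normalized $\psi\in\mathcal H_\infty$ that guides, on $I$, a curve which the model cannot produce.*

*Proof.* Choose distinct times $t_0,\dots,t_n$ in $I$. The initial data whose solutions exist throughout $I$ form an open subset of $\mathbb R^n$. The map from these data to $(Q(t_0),\dots,Q(t_n))$ is locally Lipschitz, so its image has measure zero in $\mathbb R^{d(n+1)}$. Choose a tuple outside the image, with all its entries in one open ball contained in $\Omega$. Join the entries by a smooth curve in this ball and apply Theorem 1. ∎

**Corollary 2.** *Let $Q:\mathbb R\to\Omega$ be smooth. The only norm-closed set of normalized states containing all those that guide $Q$ is the entire unit sphere. In particular, whichever normalized state $\psi_Q$ is inferred from $Q$, there are normalized states $\psi$ guiding $Q$ with $|\langle\psi,\psi_Q\rangle|$ arbitrarily small.*

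*Proof.* The first claim is the density given by Theorem 1 with $\rho=0$. For the second, choose $\varphi$ orthogonal to $\psi_Q$. ∎

We can now replace the premises of Section 2 by two proved statements:

- **(R-1)** Every Bohmian trajectory is guided by a dense set of wave functions. The same is true of every finite non-crossing family of trajectories.
- **(R-2)** Eliminating the classical action leaves Newton's equation. Eliminating the wave function leaves no constraint on smooth motion in $\Omega$, and no finite-dimensional locally Lipschitz dynamics can take its place.

Thus (P-2) holds in a strong form, while (P-1), read as a uniqueness claim, fails for every trajectory. There is no conflict with the formulations of [9, 10], whose continuum of trajectories supplies an infinite-dimensional state. On the hidden Markov reading [8], Corollary 1 shows that the latent variable cannot be reduced to finitely many coordinates obeying such a dynamics.

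### 5.2 Addressing the Objection from Typicality

One may object that the curves we prescribe need not be typical for the states we construct. This is correct, and it explains why our results leave the predictions of BM intact. For normalized states and any operator $0\le E\le1$,

$$|\langle U(t)\psi,EU(t)\psi\rangle-\langle U(t)\varphi,EU(t)\varphi\rangle|\le\|\psi-\varphi\| .$$

Every Born probability for $\psi$ therefore stays within $\varepsilon_0$ of that for $\varphi$, at all times.

The theorem shows how much rests on typicality [17]. Suppose that we know the Hamiltonian, the entire past trajectory, and the wave function to any finite accuracy in norm. Equations (1) and (2) then exclude no smooth continuation of that past in $\Omega$. To exclude one, we need either a probabilistic assumption or information about the wave function that is finer than its approximate position in Hilbert space.

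### 5.3 Addressing the Humean Reply

A Humean may reply that the wave function was never meant to be deduced from the trajectory. It is meant to be selected as part of the best description of it [4].

Our results do not refute this position, but they restrict the criteria of selection. Exact agreement with the whole history leaves a dense set of candidates. For distinguishable particles this set approaches every product state, however strongly correlated the actual motions are. Agreement does not select the interaction either, since the same curve is guided under every potential (4) whose singularities it avoids.

Nor can one prefer the state that gives the actual configuration the highest Born density. By Theorem 1(iii), that density can be made to exceed any prescribed continuous function of time, arbitrarily near any state. The selection must therefore rest on other criteria, such as simplicity or a notion of fit based on typicality [18]. That these criteria single out one wave function is a further thesis, which needs its own argument.

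## 6 Irreducible yet Underdetermined: The Wave Function and Its Trajectories

The action and the wave function are both underdetermined by a trajectory, so uniqueness cannot be what separates them. They differ in what is left when they are removed. Classical particles obey a law that can be stated without $S$. The possible motions of Bohmian particles obey no such law, and every restriction on a smooth history in $\Omega$ depends on the wave function. This gives the realist argument of [1, 3] a proved premise, although the step from dynamical necessity to ontology remains a philosophical one.

The result has limits. Our packets arrive from far away, so the proof does not cover compact spaces or confining potentials. It does not cover theories that admit only stationary states, such as the Wheeler-DeWitt setting favored by the nomological interpretation [19]. For eternal curves we do not obtain $\psi\in\mathcal H_\infty$, and we have not determined whether density holds for $\frac{3N}2-1\le\rho\le\frac{3N}2+1$.

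## Appendix A: Explicit Estimates for the Wave Packets

We prove Lemma 1, dropping the index $l$. Throughout, $|t|,|s|\le T$, and we write

$$r=t-s,\qquad p=kr,\qquad y=x-Q(s)-p\eta .$$

By admissibility and compactness, there is $\gamma>0$ such that, for $(\eta,s)\in\operatorname{supp}g$,

$$|\eta|\ge\gamma,\qquad \operatorname{dist}(Q(s)+p\eta,\Sigma)\ge2\gamma(1+|p|)\quad\text{for all }p\in\mathbb R. \tag{A1}$$

Choose a smooth $\kappa$ with values in $[0,1]$ and bounded derivatives, equal to one where $\operatorname{dist}(x,\Sigma)\ge\gamma$ and to zero where $\operatorname{dist}(x,\Sigma)\le\gamma/2$. Choose a real smooth $\tilde V$, bounded with all its derivatives, that equals $V$ on $\operatorname{supp}\kappa$. If $\Sigma$ is empty, take $\kappa=1$ and $\tilde V=V$.

**Evolution in the smooth potential.** For $\zeta\in\mathbb R^d$, let $B(y;r,\zeta,s)$ be the value at $\vartheta=1$ of the solution of

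$$i\partial_\vartheta h=r\big[-\tfrac12\Delta_y+\tilde V(Q(s)+\vartheta\zeta+y)\big]h,\qquad h|_{\vartheta=0}=b(y,s).$$

Commuting $y^\alpha\partial_y^\beta$ with the operator on the right produces monomials of no higher total order, with bounded coefficients. Gronwall's inequality therefore bounds all the norms $\|y^\alpha\partial_y^\beta h\|_{L^2}$. Derivatives in $r,\zeta,s$ satisfy the same equation, with sources that are controlled inductively. By Sobolev embedding, $B$ and all its derivatives are $O(\langle y\rangle^{-M})$, uniformly in $\zeta$. Also $B(y;0,\zeta,s)=b(y,s)$.

Let $\tilde u$ be the evolution of $P_{s,k}$ over time $r$ under $-\frac12\Delta+\tilde V$. A Galilean change of variables for each $\eta$ gives the exact formula

$$\tilde u(x,r)=\int g(\eta,s)\,e^{ik[\eta\cdot(x-Q(s))-p|\eta|^2/2]}\,B(y;r,p\eta,s)\,d\eta. \tag{A2}$$

**Decay away from the rays.** Suppose that $|y|\ge c(1+|p|)$ for all $\eta$ with $(\eta,s)\in\operatorname{supp}g$, where $c>0$ is fixed. The $\eta$-gradient of the phase in (A2) is $ky$. We integrate by parts using the operator $(ik|y|^2)^{-1}y\cdot\nabla_\eta$.

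Every $\eta$-derivative of $y/|y|^2$ is $O(|y|^{-1})$, and each $\eta$-derivative of the amplitude costs at most a factor $C\langle p\rangle\le C'|y|$. Each integration by parts thus gains a factor $k^{-1}$. Derivatives in $x,r,s,k$ cost only fixed powers of $k$ and $\langle y\rangle$. Consequently

$$|\partial^\alpha_{x,r,s,k}\tilde u|\le Ck^{-M}\int_{\{\eta:\,(\eta,s)\in\operatorname{supp}g\}}\langle y\rangle^{-M}d\eta. \tag{A3}$$

**Restoring the Coulomb potential.** The function $\kappa\tilde u$ is a Schwartz function supported at a positive distance from $\Sigma$, so it lies in $\mathcal H_\infty$. It equals $P_{s,k}$ at $r=0$, and

$$(i\partial_r-H)(\kappa\tilde u)=\nabla\kappa\cdot\nabla\tilde u+\tfrac12(\Delta\kappa)\tilde u=:\mathcal F .$$

On the support of $\mathcal F$ we have $\gamma/2\le\operatorname{dist}(x,\Sigma)\le\gamma$. There (A1) gives $|y|\ge\gamma(1+|p|)$. By (A3) and Minkowski's inequality, $\mathcal F$ and its derivatives in $r,s,k$ are $O(k^{-M})$ in every Sobolev norm. All derivatives of $V$ are bounded on this support, so the same holds in every $\mathcal H_{\rho'}$, $\rho'\geq0$. Duhamel's formula now gives

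$$U(r)P_{s,k}=\kappa\tilde u+\mathcal E, \tag{A4}$$

where $\mathcal E$ and its derivatives in $r,s,k$ are $O(k^{-M})$ in every $\mathcal H_{\rho'}$. By elliptic regularity they are also $O(k^{-M})$, with all $x$-derivatives, on compact subsets of $\Omega$.

**Proof of (a).** Put $\varepsilon=1/k$, so that $p=\varepsilon\tau$, $r=\varepsilon^2\tau$ and $s=t-r$. Write $Q(t)-Q(s)=r\omega$, where $\omega=\int_0^1\dot Q(t-\vartheta r)\,d\vartheta$. Near $x=Q(t)$ we have $\kappa=1$, and (A2) gives

$$(1,\varepsilon\nabla)\tilde u(Q(t),r)=\int e^{-i\tau|\eta|^2/2}\,\mathcal A\,d\eta, \tag{A5}$$

$$\mathcal A=e^{ip\eta\cdot\omega}\,g(\eta,s)\,\big(B,\ i\eta B+\varepsilon\nabla_yB\big).$$

Here $B$ and its gradient are evaluated at $(r\omega-p\eta;\,r,p\eta,s)$. The amplitude is smooth down to $\varepsilon=0$, and

$$|\partial_\eta^\beta\partial_{t,\tau,\varepsilon}^\alpha\mathcal A|\le C\langle p\rangle^{|\beta|}\langle\tau\rangle^{2|\alpha|}.$$

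Since $p^2=r\tau\le2T|\tau|$, we have $\langle p\rangle\le C\langle\tau\rangle^{1/2}$. For $|\tau|\ge1$, integrate by parts using $i(\tau|\eta|^2)^{-1}\eta\cdot\nabla_\eta$. Each step gains a factor $\langle\tau\rangle^{-1/2}$. Hence (A5) and all its derivatives in $t,\tau,\varepsilon$ are $O(\langle\tau\rangle^{-M})$.

The contribution of $\mathcal E$ is $O(\varepsilon^M)$ for every $M$, with all its derivatives. Because $|\tau|\le2T\varepsilon^{-2}$, it too decays rapidly in $\tau$, and it extends smoothly by zero to $\varepsilon=0$. The sum of the two contributions defines $K$.

At $\varepsilon=0$ we have $p=r=0$ and $B=b(0,t)=1$, so

$$K(t,\tau,0)=\int g(\eta,t)(1,i\eta)\,e^{-i\tau|\eta|^2/2}d\eta .$$

Fourier inversion in the variable $|\eta|^2/2$ identifies $\int e^{i\tau/2}K(t,\tau,0)\,d\tau$ with the left side of (5).

**Proof of (b).** Write $x=Q(t)+\varepsilon\xi$. Relative to (A5), the amplitude acquires a factor $e^{i\eta\cdot\xi}$, and the first argument of $B$ is shifted by $\varepsilon\xi$. Four integrations by parts give

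$$|\tilde u(x,r)|\le C\langle\xi\rangle^4\langle\tau\rangle^{-2}.$$

The packet $P_{t,k'}$ is a cutoff, supported away from $\Sigma$, times a Schwartz function of $k'(x-Q(t))$. Hence

$$|H^{2m}P_{t,k'}(x)|\le Ck^{4m}\langle\xi\rangle^{-d-5}.$$

Integrating the product, with $dx=k^{-d}d\xi$, gives the required bound for $\langle H^{2m}P_{t,k'},\kappa\tilde u\rangle$. The term $\mathcal E$ contributes $O(k^{-M})$, which suffices because $\langle\tau\rangle\le Ck^2$.

**Proof of (c) and (d).** For bounded $k$, both claims follow from smoothness and compactness. Let $k$ be large.

In case (c), $x$ is bounded and $|p|\ge k$, so $|y|\ge\gamma|p|-C\ge c(1+|p|)$.

In case (d), admissibility gives $|\tilde Q(s)-Q(s)-p\eta|\ge2c(1+|p|)$ for some $c>0$, while $|\tilde Q(t)-\tilde Q(s)|\le C|p|/k$. So again $|y|\ge c(1+|p|)$ at $x=\tilde Q(t)$.

In both cases (A3) and (A4) give the result. ∎
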